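\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\rank{\operatorname{rank}}

\title{\textbf{The absolute of commutative (semi)groups:\\ an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Vershik and Malyutin proved that the absolute of a finitely generated commutative semigroup, that is, the set of ergodic central measures on its trajectories, consists of the central measures with independent identically distributed increments. They also showed that for groups and cancellative semigroups the absolute is a closed disk. We give short self-contained proofs of these results in their full generality. The first proof uses the classical shift of a measure and one application of the Cauchy--Schwarz inequality to a finite sum. It needs no integral representation, and it shows that ergodicity is decided by the first two steps of a trajectory. The second proof consists of one differentiation and one comparison of monomials, and it treats degenerate and nondegenerate measures together.
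\end{abstract}

\section{Introduction}

Many classification problems in probability and representation theory ask for the indecomposable measures with a prescribed symmetry. For measures on the trajectories in a graph, a natural symmetry is centrality: the probability of a finite path should depend only on its length and its endpoint. In Vershik's terminology, \emph{the space of ergodic central measures is the absolute of the graph}. The absolute of a semigroup is that of its Cayley graph.

The commutative case was settled by Vershik and Malyutin~\cite{VM}. Their key theorem says that a central measure is ergodic exactly when its increments are independent and identically distributed (i.i.d.). From it they deduce that the absolute of a commutative group or cancellative semigroup is a closed disk. Our aim is to obtain both results by simpler means.

Let us recall what the known proofs require. Ergodicity implies independence by a shift argument, which goes back to work on harmonic functions~\cite{ChD,DSW} and which we keep. The machinery enters in the converse. In~\cite{VM}, the converse is inferred from the mutual singularity of Bernoulli measures. Written out, this means decomposing the given measure into ergodic components by Choquet's theorem and separating the components by the strong law of large numbers. The theorem can also be derived from the Kerov--Vershik ring theorem, whose proof in~\cite[Section~8.7]{GO} again uses Choquet's theorem. The related de Finetti-type results of Ressel and Lauritzen (see~\cite{Re,La}) rest on the integral representation of positive definite functions on semigroups.

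We do not decompose the measure. Instead, we estimate the central measures that it dominates. The estimate is the second-moment computation familiar from the weak law of large numbers and from the ergodicity of Bernoulli shifts. Its closest precedent is the proof by Hewitt and Savage~\cite{HS} that product measures are extreme among exchangeable ones. In our arrangement it is needed only for a single letter: the same shift then carries it to all words, and gives independence and ergodicity at once. Since the argument in~\cite{VM} is already brief, the saving here lies in the prerequisites, which shrink to an inequality for finite sums.

For the topological results the saving is in length as well. In~\cite{VM} they depend on a chain of nine claims, involving a passage to real exponents and Brouwer's invariance of domain. The underlying fact is known elsewhere as Birch's theorem, or as the moment map theorem for toric varieties~\cite{Bi}, \cite[Section~4.2]{Fu}. To apply it, one first identifies the solutions of certain binomial equations with the closure of an exponential family, by studying the faces of a polytope~\cite{GMS,RKA}. Polytopes also appear as spaces of ergodic central measures in work of Handelman and of Lecouvey and Tarrago; see~\cite{LT}. From this circle of ideas we borrow two devices: maximization of entropy~\cite[Chapter~1]{PS} and comparison of sign patterns~\cite{MR,RKA}. We apply them directly to the equations on the closed simplex, so that neither a parametrization nor a study of faces is needed. None of the results just mentioned is used below.

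Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:abs} proves the key theorem. Section~\ref{sec:top} derives the topological theorems from a proposition on binomial equations, which is proved in Section~\ref{sec:bin}.

\section{Definitions and notation}
\label{sec:def}

Let $G$ be a commutative semigroup, written additively, with a finite nonempty system~$S$ of semigroup generators. Repeated generators count as different letters. Paths in the Cayley graph start at zero, which is adjoined to~$G$ if necessary. Finite paths are then words in the alphabet~$S$, and infinite paths form the compactum~$S^{\N}$. The \emph{value} of a word is the sum of its letters in~$G$; the empty word~$\varnothing$ has value zero. We write $u\sim v$ if the words $u$ and $v$ have the same length and the same value.

For a finite measure $\eta$ on $S^{\N}$, let $\eta(u)$ be the measure of the set of paths beginning with~$u$. This identifies finite measures with the nonnegative functions on words that satisfy
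$$
\eta(u)=\sum_{s\in S}\eta(us).
$$
The total mass is $\eta(\varnothing)$, and weak convergence means convergence on each word. We write $\eta\le\nu$ if $\eta(u)\le\nu(u)$ for all~$u$.

A finite measure $\eta$, of any total mass, is \emph{central} if $u\sim v$ implies $\eta(u)=\eta(v)$. An extreme point of the set of central probability measures is called \emph{ergodic}. The ergodic measures, with the weak topology, form the \emph{absolute}. Its \emph{main part} consists of the measures that are positive on every word.

As usual, a central probability measure $\nu$ is ergodic if and only if
\begin{equation}
\label{eq:min}
\eta=\eta(\varnothing)\,\nu\quad\text{for every central }\eta\le\nu .
\end{equation}
Indeed, writing $\nu$ as a convex combination of two central probability measures amounts to writing $\nu=\eta+(\nu-\eta)$ with a central $\eta\le\nu$ and normalizing the nonzero summands.

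Let $\Delta\subset\R^S$ be the simplex of probability distributions on~$S$. The measures with \emph{i.i.d.\ increments} are the Bernoulli measures
$$
\beta_p(s_1\dots s_n)=p_{s_1}\cdots p_{s_n},\qquad p\in\Delta .
$$
For $m\in\N_0^S$ we put $p^m=\prod_s p_s^{m_s}$, where $0^0=1$. For $k\in\Z^S$ we write $k=k^+-k^-$, where $k^+_s=\max(k_s,0)$. The relative interior of a convex set~$C$ is denoted by~$C^\circ$. Thus $\Delta^\circ$ is the set of strictly positive distributions.

\section{The absolute of a commutative semigroup}
\label{sec:abs}

The equivalence of (i) and (ii) below is the key theorem of~\cite{VM}. Condition~(iii) links the two.

\begin{theorem}
\label{th:main}
Let $G$ be any commutative semigroup with any finite system of generators~$S$. For a central probability measure~$\nu$, the following are equivalent:

{\rm(i)} $\nu$ is ergodic;

{\rm(ii)} $\nu$ has i.i.d.\ increments;

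{\rm(iii)} $\nu(ss)=\nu(s)^2$ for every $s\in S$.
\end{theorem}

\begin{proof}
For a central measure $\eta$ and a word $w$, define the \emph{shift} $\eta_w(u)=\eta(wu)$. This measure is central, because $u\sim v$ implies $wu\sim wv$. Moreover, $\eta_w\le\eta$, because $\eta(wu)=\eta(uw)\le\eta(u)$.

{\it Each of {\rm(i)} and {\rm(ii)} implies {\rm(iii)}.} For (ii) this is obvious. Under (i), condition~\eqref{eq:min} gives $\nu_s=\nu(s)\,\nu$, and we evaluate both sides at~$s$.

{\it Condition {\rm(iii)} implies both {\rm(i)} and {\rm(ii)}.} Put $p_s=\nu(s)$, and let $\eta\le\nu$ be central. Fix $s$, and put $\xi_i(x)=\mathbf 1_{\{x_i=s\}}-p_s$ for $x\in S^{\N}$, so that $|\xi_i|\le1$. Permuting the letters of a word does not change its central measure. Hence
$$
\int\xi_i\,d\eta=\eta(s)-p_s\eta(\varnothing),\qquad
\int\xi_i\xi_j\,d\nu=\nu(ss)-p_s^2=0\quad(i\ne j).
$$
By $\eta\le\nu$ and the Cauchy--Schwarz inequality, for every $n$ we have
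$$
n\,\bigl|\eta(s)-p_s\eta(\varnothing)\bigr|
=\Bigl|\int\sum_{i=1}^n\xi_i\,d\eta\Bigr|
\le\int\Bigl|\sum_{i=1}^n\xi_i\Bigr|\,d\nu
\le\sqrt n
$$
(all the integrals are finite sums over words of length~$n$). Therefore $\eta(s)=p_s\eta(\varnothing)$ for every central $\eta\le\nu$. Applied to $\eta_w$, this reads $\eta(ws)=p_s\eta(w)$. Thus $\eta=\eta(\varnothing)\beta_p$. The case $\eta=\nu$ gives (ii), and the general case is then~\eqref{eq:min}, which is~(i).
\end{proof}

\subsection{Equations for the absolute}

Call vectors $m,n\in\N_0^S$ \emph{equivalent} if $\sum_s m_s=\sum_s n_s$ and $\sum_s m_ss=\sum_s n_ss$ in~$G$. Put
$$
\sigma=\{p\in\Delta:\ p^m=p^n\text{ for all equivalent }m,n\}.
$$
In~\cite{VM}, the elements of $\sigma$ are called precentral distributions.

\begin{corollary}
\label{cor:eq}
The map $p\mapsto\beta_p$ is a homeomorphism of $\sigma$ onto the absolute. It takes $\sigma\cap\Delta^\circ$ onto the main part.
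\end{corollary}

\begin{proof}
If each letter $s$ occurs $m_s$ times in $u$, then $\beta_p(u)=p^m$. So $\beta_p$ is central exactly when $p\in\sigma$, and it is positive on all words exactly when $p\in\Delta^\circ$. By Theorem~\ref{th:main}, the map is onto the absolute. Both it and its inverse $\nu\mapsto(\nu(s))_{s\in S}$ are continuous.
\end{proof}

\paragraph{Comments.}
1. The proof of Theorem~\ref{th:main} never cancels in~$G$ and never divides by the probability of a word. For this reason, noncancellative semigroups and degenerate measures need no separate treatment.

2. For the free commutative semigroup, centrality is exchangeability. Theorem~\ref{th:main} then becomes the extreme-point form of de Finetti's theorem for a finite alphabet. The criterion~(iii) is well known in that case, usually as a consequence of de Finetti's integral representation.

\section{The topology of the absolute}
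\label{sec:top}

Let $R\subset\Z^S$ consist of all differences $m-n$, where $m,n\in\N_0^S$ and $\sum_s m_ss=\sum_s n_ss$ in~$G$. This set is closed under addition and negation, so it is a subgroup. The quotient $\Z^S/R$ is the \emph{group of fractions} of~$G$; it equals $G$ if $G$ is a group. Denote its rank by~$r$.

Let $V\subset\R^S$ be the linear span of~$R$, let $\pi\colon\R^S\to\R^S/V\cong\R^r$ be the quotient map, and put $P=\pi(\Delta)$. We call $\pi(p)$ the \emph{drift} of~$\beta_p$. For $G=\Z^r$, the drift is the mean increment $\sum_s p_ss$, and the polytope~$P$ is the convex hull of the generators.

We say that $(G,S)$ is \emph{graded} if words of equal value always have equal length. In the language of~\cite{VM}, this means that $G$ is a branching semigroup and $S$ is admissible. The next three theorems are those of~\cite[Section~4]{VM}, with the homeomorphism specified.

\begin{theorem}[groups]
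\label{th:group}
If $G$ is a group, then the drift maps the absolute homeomorphically onto~$P$, and the main part onto~$P^\circ$. So the absolute is a closed disk of dimension $\rank G$, and the main part is its interior.
\end{theorem}

\begin{theorem}[cancellative semigroups]
\label{th:cancel}
The same holds for every cancellative~$G$, the dimension being $r-1$ if $(G,S)$ is graded and $r$ otherwise.
\end{theorem}

\begin{theorem}[arbitrary semigroups]
\label{th:semi}
For every $G$, the absolute is compact, and the drift maps its main part homeomorphically onto~$P^\circ$. This is an open disk, of the dimension given in Theorem~{\rm\ref{th:cancel}}.
\end{theorem}

\begin{proof}[Proof of Theorems~{\rm\ref{th:group}--\ref{th:semi}}]
By Corollary~\ref{cor:eq}, we may replace the absolute by~$\sigma$. This set is closed in~$\Delta$, hence compact.

{\it Removing common factors.} Put
\begin{equation}
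\label{eq:X}
\begin{aligned}
L&=\Bigl\{k\in R:\ \sum\nolimits_s k_s=0\Bigr\},\\
X&=\bigl\{p\in\Delta:\ p^{k^+}=p^{k^-}\text{ for all }k\in L\bigr\}.
\end{aligned}
\end{equation}
The elements of $L$ are exactly the differences $k=m-n$ of equivalent vectors. For such a difference we have $m=k^++c$ and $n=k^-+c$, where $c_s=\min(m_s,n_s)$. Hence
$$
p^m-p^n=p^c\bigl(p^{k^+}-p^{k^-}\bigr).
$$
It follows that $X\subset\sigma$ and $X\cap\Delta^\circ=\sigma\cap\Delta^\circ$. If $G$ is cancellative, then $k^+$ and $k^-$ are themselves equivalent, so $X=\sigma$. Proposition~\ref{pr:bin} below now gives all the required homeomorphisms onto $P$ and~$P^\circ$.

{\it The dimension.} Radial rescaling about a point of~$P^\circ$ identifies $P$ with a closed disk and $P^\circ$ with its interior. The dimension of this disk is $\dim\pi(V_0)$, where $V_0\subset\R^S$ is the hyperplane of vectors with zero sum. If $(G,S)$ is graded, then $V\subset V_0$ and $\dim\pi(V_0)=r-1$. Otherwise $V+V_0=\R^S$ and $\dim\pi(V_0)=r$. Finally, a group is cancellative, and it is not graded because zero is the value of a nonempty word.
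\end{proof}

\paragraph{Examples.}
Both examples are taken from~\cite{VM}.

1. Let $G=\Z^2$ and $S=\{\pm e_1,\pm e_2\}$. The absolute is given by the equation $p_{e_1}p_{-e_1}=p_{e_2}p_{-e_2}$, and $P$ is the square $|x|+|y|\le1$. The ergodic measure with drift $(x,y)$ has
$$
p_{\pm e_1}=\tfrac14(1\pm a)(1\pm b),\qquad p_{\pm e_2}=\tfrac14(1\pm a)(1\mp b),
$$
where $a=x+y$ and $b=x-y$.

2. Let $G$ have generators $a,b,c$ and the relation $a+b=a+c$. Then $X$ is the segment $p_b=p_c$, while $\sigma$ also contains the side $p_a=0$ of the triangle~$\Delta$. So cancellation cannot be dropped from Theorem~\ref{th:cancel}.

\section{A proposition on binomial equations}
\label{sec:bin}

Here $R$ may be any subgroup of~$\Z^S$. We define $V$, $\pi$ and $P$ as in Section~\ref{sec:top}, and $L$ and $X$ by~\eqref{eq:X}.

\begin{proposition}
\label{pr:bin}
The map $\pi$ restricts to a homeomorphism of $X$ onto~$P$, which takes $X\cap\Delta^\circ$ onto~$P^\circ$.
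\end{proposition}

Fix $y\in P$, and consider the nonempty compact fiber $F=\Delta\cap\pi^{-1}(y)$.

\begin{claim}
\label{cl:exist}
The fiber $F$ contains a point of~$X$.
\end{claim}

\begin{proof}
Let $p$ maximize the continuous function $H(p)=-\sum_s p_s\log p_s$ on~$F$, where $0\log0=0$. Suppose that $p\notin X$. Since $L=-L$, there is $k\in L$ with $p^{k^+}>p^{k^-}$. In particular, $p_s>0$ whenever $k_s>0$. So for all small $t>0$, the point $q=p-tk$ lies in~$F$, has $q_s>0$ whenever $k_s\ne0$, and still satisfies $q^{k^+}>q^{k^-}$. For these~$t$, using $\sum_s k_s=0$, we get
$$
\frac{d}{dt}H(p-tk)=\sum_{s:\,k_s\ne0}k_s(1+\log q_s)=\log\frac{q^{k^+}}{q^{k^-}}>0 .
$$
Hence $H(p-tk)>H(p)$ for small $t>0$, contrary to the choice of~$p$.
\end{proof}

\begin{claim}
\label{cl:unique}
Let $p\in F\cap X$, and let $q\in F$ be different from~$p$. Then $q\notin X$. Moreover, if $q\in\Delta^\circ$, then $p\in\Delta^\circ$.
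\end{claim}

\begin{proof}
First we find $k\in L$ whose coordinates have the same signs ($+$, $-$ or $0$) as those of $q-p$. Consider the subspace of vectors in $V$ that have zero sum and vanish wherever $q-p$ does. It contains $q-p$ and is defined by rational linear equations, so its rational points are dense in it. A rational point close to $q-p$ has the required signs. It is a rational combination of elements of~$R$, so a positive integer multiple of it lies in~$L$. This multiple is our~$k$.

As $k$ is nonzero and has zero sum, both $k^+$ and $k^-$ are nonzero. Comparing the monomials factor by factor, we obtain
$$
q^{k^+}>p^{k^+}=p^{k^-}>q^{k^-}\ge0 .
$$
Thus $q\notin X$. Also $p^{k^+}>0$, which means that $p_s>0$ whenever $q_s>p_s$. If $q\in\Delta^\circ$, this rules out $p_s=0$ for every~$s$.
\end{proof}

\begin{proof}[Completing the proof of Proposition~{\rm\ref{pr:bin}}]
By the two claims, $\pi$ is a continuous bijection of the compact set $X$ onto~$P$, hence a homeomorphism. By Claim~\ref{cl:unique}, a point of $X$ lies in $\Delta^\circ$ exactly when its fiber meets~$\Delta^\circ$. So $\pi(X\cap\Delta^\circ)=\pi(\Delta^\circ)$. The latter set is~$P^\circ$, because a linear map takes the relative interior of a finite-dimensional convex set onto the relative interior of its image~\cite[Theorem~6.6]{Ro}.
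\end{proof}

\end{document}
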